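\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\oQ{\overline{\Q}}
\newcommand\oK{\overline{K}}
\newcommand\dR{\mathrm{dR}}
\newcommand\cris{\mathrm{cris}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[A congruence that bounds the Mordell--Weil rank]
{A congruence modulo $p^2$ that bounds the geometric Mordell--Weil rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

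\begin{abstract}
It is not known whether the rank of a nonconstant elliptic curve over
$\oQ(t)$ is bounded in terms of the number of monomials in its equation.
Shioda and Heijne gave such bounds for equations with four monomials.
We show that Shioda's bound $56$ for the curves $y^2=x^3+t^mx+1$ holds for
all curves in an explicit congruence class modulo $p^2$, with any number
of monomials and in every degree prime to $p$. This gives a Zariski dense
set of integral coefficients for which the rank stays bounded as the
exponents vary, subject to mild restrictions. It also bounds the rank in
certain towers obtained by iterating a polynomial. The method applies
even when the reduction modulo $p$ has arbitrarily large rank.
The problem for arbitrary coefficients remains open.
\end{abstract}

\maketitle

\section{Introduction}

The points of a nonconstant elliptic curve $E$ over $\oQ(t)$ form a
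finitely generated group. If $E$ is defined over $\Q(t)$, we call the rank
of $E(\oQ(t))$ the \emph{geometric rank} of $E$. Hodge theory bounds this
rank linearly in the degree of a Weierstrass equation. Bounds that do not
depend on the degree are known for special sequences of curves, mostly
obtained from one curve by substituting $t^m$ for $t$, see \cite{St87},
\cite{Fa97}, and \cite{Be08}. The best known examples have equations with
four monomials.

\begin{theorem}[Shioda, 1986]\label{shioda}
Let $r(m)$ denote the geometric rank of $y^2=x^3+t^mx+1$. Then
$r(m)\le 56$ for all $m\geq 1$.
\end{theorem}
\begin{proof}
See \cite{Sh86}.
\end{proof}

\begin{theorem}[Heijne, 2012]\label{heijne}
A nonconstant elliptic curve over $\oQ(t)$ that is defined by a sum of
four monomials in $t$, $x$, and $y$ has rank at most $68$.
\end{theorem}
\begin{proof}
See \cite{He12}.
\end{proof}

Both proofs use that the associated surface is dominated by a Fermat
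surface. With five or more monomials this is no longer available, and the
rank depends on the coefficients as well as on the exponents. For a
\emph{fixed} choice of exponents, the theorems of Andr\'e \cite{An96} and
Maulik and Poonen \cite{MP12} provide algebraic coefficients for which
the Picard number is as small as possible, and even a $p$-adic ball of
them. They give no control over this ball as the exponents grow. In
particular, they do not provide one choice of coefficients that works for
infinitely many exponents. Our main theorem gives a ball that is
independent of the degree and of the number of monomials.

\begin{theorem}\label{main}
Let $p\ge 5$ be a prime, and let $m\geq 1$, $u$, and $v$ be integers not
divisible by $p$. Let $A,B\in\Z[t]$ satisfy $\deg A\le m$,
$\deg B\le 3m/2$, and
\[
A\equiv p\,u\,t^m, \qquad B\equiv p\,v \pmod{p^2}.
\]
Then the geometric rank of $y^2=x^3+A(t)x+B(t)$ is at most $r(m)$. In
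particular, it is at most $56$.
\end{theorem}

The bound $r(m)$ is attained for $A=pt^m$ and $B=p$. Imposing the
congruence at several primes at once weakens the condition on the degree.

\begin{corollary}\label{few}
Let $P>1$ be a squarefree integer prime to $6$. Let $a_0,\dots,a_k$ and
$b_0,\dots,b_l$ be integers such that $a_0$ and $b_0$ are congruent to $P$
modulo $P^2$ and all the others are divisible by $P^2$. Then the curve
\[
y^2=x^3+\bigl(a_0t^m+a_1t^{e_1}+\dots+a_kt^{e_k}\bigr)x
      +b_0+b_1t^{f_1}+\dots+b_lt^{f_l}
\]
has geometric rank at most $56$ for all exponents with $P\nmid m$,
$0\le e_i\le m$, and $0\le f_j\le 3m/2$.
\end{corollary}

These coefficient vectors form a congruence class, so they have positive
density in $\Z^{k+l+2}$ and are Zariski dense. Since Theorem \ref{main}
allows any number of monomials, it also applies to iterated polynomials.

\begin{corollary}\label{tower}
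Let $p\ge5$ be a prime and let $f\in\Z[t]$ have degree $d$ prime to $p$,
with $f\equiv t^d\pmod p$. Set $t_0=t$ and choose $t_1,t_2,\dots$ with
$f(t_{n+1})=t_n$. Then $y^2=x^3+ptx+p$ has rank at most $56$ over the union
of the fields $\oQ(t_n)$.
\end{corollary}

These results fall short of a bound in terms of the number of monomials
alone. We prove nothing for coefficients outside the stated congruence
classes, or for exponents that violate the stated conditions.

The proof compares our surface with Shioda's over a ramified extension of
$\Q_p$, where the two have the same reduction. The Picard number of that
reduction can be arbitrarily large, so we need to know which of its
divisor classes lift. For this we use the crystalline obstruction of
Berthelot and Ogus \cite{BO83}. Obstructions to lifting have been used
before to bound Picard numbers of individual surfaces, by Elsenhans and
Jahnel \cite{EJ11} and by Costa and Sert\"oz \cite{CS21}. The point here is
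that inertia acts on the reduction through an automorphism of large order,
as it does for abelian varieties with potentially good reduction
\cite{ST68}. The classes that lift are stable under this automorphism, even
though the automorphism itself need not lift. This makes Shioda's count of
characters available for surfaces that lack his symmetries.

Section \ref{sec:pre} collects the facts we need, and Section
\ref{sec:proof} contains the proofs.

\section{Prerequisites}\label{sec:pre}

Throughout, $p\ge5$ is a prime, $k=\overline{\F}_p$, and $W$ is the ring of
Witt vectors of $k$, with field of fractions $K$. We fix an algebraic
closure $\oK$, with the valuation normalized so that $p$ has valuation $1$,
and an embedding of $\oK$ in $\C$. By a \emph{finite extension} of $W$ we
mean the ring of integers of a finite extension of $K$. Its residue field
is $k$. All surfaces have geometrically connected fibers, and we write
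$\NS(S)_\Q$ for the N\'eron--Severi group of $S$ tensored with $\Q$.

Let $\cX$ be a smooth projective surface over a finite extension $R$ of
$W$. Every line bundle on $\cX_{\oK}$ extends to $\cX_{R'}$ for some finite
extension $R'$ of $R$, and can then be restricted to $\cX_k$.

\begin{proposition}\label{spec}
This defines an injection $\NS(\cX_{\oK})_\Q\hookrightarrow\NS(\cX_k)_\Q$.
\end{proposition}
\begin{proof}
See \cite{MP12}, Section 3.
\end{proof}

Let $R$ be a finite extension of $W$ and let $I\subset R$ be the ideal
generated by an element whose valuation is larger than $1/(p-1)$ and at
most $1$. We call such an ideal \emph{admissible}. It contains $p$ and has
divided powers. A smooth projective scheme $Z$ over $R/I$ has a crystalline
cohomology group $H^2_\cris(Z/R)$ and a Chern class homomorphism
$c_1\colon \Pic Z\to H^2_\cris(Z/R)$. Both are functorial in $(Z,R,I)$.

\begin{proposition}\label{crys}
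For every smooth projective lift $\mathcal Z$ of $Z$ to $R$ there is an
isomorphism $H^2_\cris(Z/R)\cong H^2_\dR(\mathcal Z/R)$, compatible with
base change. For every line bundle $L$ on $\mathcal Z$ it sends $c_1(L|_Z)$
to the de Rham Chern class of $L$. Its composition with the restriction to
$H^2_\dR(Z/(R/I))$ does not depend on $\mathcal Z$.
\end{proposition}
\begin{proof}
See \cite{BO78}, Section 7, and \cite{BO83}, Section 3.
\end{proof}

\begin{lemma}\label{free}
Let $\cX$ be a smooth projective surface over a finite extension $R$ of $W$
whose special fiber $Y$ lifts to $W$ and satisfies $H^1_\dR(Y)=0$. Then
$H^2_\dR(\cX/R)$ and $H^2(\cX,\OO)$ are free, their reductions are
$H^2_\dR(Y)$ and $H^2(Y,\OO)$, and the natural map
$H^2_\dR(Y)\to H^2(Y,\OO)$ is surjective.
\end{lemma}
\begin{proof}
The Hodge spectral sequence of $Y$ degenerates by \cite{DI87}. This gives
the surjectivity, as well as $H^1(Y,\OO)=0$. By duality we also have
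$H^3_\dR(Y)=0$. Thus both $R\Gamma_\dR(\cX/R)$ and $R\Gamma(\cX,\OO)$ are
perfect complexes whose reductions have cohomology in even degrees only.
The cohomology of such a complex is free and commutes with reduction.
\end{proof}

Finally, consider a smooth elliptic surface $S\to\PP^1$ over an
algebraically closed field, with a section and at least one singular fiber.
Suppose all fibers are irreducible. By the Shioda--Tate formula, the
Mordell--Weil group tensored with $\Q$ is canonically the quotient of
$\NS(S)_\Q$ by the span of the zero section and a fiber, see \cite{Sh90}.
The Mordell--Weil group does not change when the algebraically closed
field of constants is enlarged.

\section{Proof of the main theorem}\label{sec:proof}

We start with a criterion that applies to arbitrary surfaces. Let $\cY$ be
a smooth projective surface over $W$ with special fiber $Y$, and let
$\gamma$ be an automorphism of $\cY$ of finite order prime to $p$. We say
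that $\gamma$ is \emph{separating} if every eigenvalue of $\gamma^*$ on
$H^2(\cY_\C,\OO)$ has the same multiplicity there as on $H^2(\cY_\C,\C)$.

\begin{theorem}\label{criterion}
Suppose that $\gamma$ is separating and that $H^1_\dR(Y)=0$. Let $\cX$ be a
smooth projective surface over a finite extension $R$ of $W$, with an
isomorphism $\cX_{R/I}\cong\cY_{R/I}$ for an admissible ideal $I$. Suppose
that the image $\Lambda$ of $\NS(\cX_{\oK})_\Q$ in $\NS(Y)_\Q$ is stable
under $\gamma^*$. Then $\Lambda$ is isomorphic, as a $\Q[\gamma]$-module,
to a submodule of $\NS(\cY_\C)_\Q$.
\end{theorem}

\begin{proof}
After enlarging $R$, we may assume that $\Lambda$ is spanned by
restrictions of line bundles on $\cX$. Set $Z=\cX_{R/I}$. As $I$ contains
$p$, the ring $R/I$ is a $k$-algebra and we have $Z\cong Y\otimes_k R/I$.
Let $\pi\colon Z\to Y$ be the projection and set
$H=H^2_\dR(\cY/W)=H^2_\cris(Y/W)$. Consider the $W$-linear map
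\[
\psi\colon H\xrightarrow{\ \pi^*\ } H^2_\cris(Z/R)\cong H^2_\dR(\cX/R)
\longrightarrow H^2(\cX,\OO).
\]
By Lemma \ref{free}, its source and target are free over $W$ and $R$
respectively. We apply Proposition \ref{crys} to the two lifts $\cX$ and
$\cY_R$ of $Z$. It shows that the reduction of $\psi$ modulo the maximal
ideals is the natural surjection
\[
\overline\psi\colon H\otimes k=H^2_\dR(Y)\longrightarrow H^2(Y,\OO).
\]
This map commutes with $\gamma^*$.

Let $L$ be a line bundle on $\cX$, with restriction $L_0$ to $Y$. The line
bundles $L|_Z$ and $\pi^*L_0$ agree on $Y$. Since $Z$ is a nilpotent
thickening of $Y$ in characteristic $p$, the kernel of $\Pic Z\to\Pic Y$ is
killed by a power $p^e$. Hence $p^e\psi(c_1(L_0))$ is the image in
$H^2(\cX,\OO)$ of the de Rham Chern class of $L^{p^e}$. This image is zero,
because a first Chern class lies in the first step of the Hodge filtration.
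We conclude that $\psi(c_1(L_0))=0$.

The Chern class map embeds $\Lambda\otimes_\Q K$ in $H\otimes K$, because
it respects the intersection pairing, which is nondegenerate on
$\NS(Y)_\Q$. Set $M=H\cap(\Lambda\otimes_\Q K)$. This is a direct summand
of $H$ that is stable under $\gamma^*$. Every element of $M$ has a nonzero
multiple that is a $W$-linear combination of classes $c_1(L_0)$ as above.
The target of $\psi$ is torsion free, so $\psi(M)=0$, and therefore
$\overline\psi(M\otimes k)=0$.

As the order of $\gamma$ is prime to $p$, the modules $M$, $H$, and
$H^2(\cY,\OO)$ are the direct sums of their eigenspaces, and distinct
eigenvalues remain distinct in $k$. Let $\lambda$ be an eigenvalue on
$H^2(\cY,\OO)$. Since $\gamma$ is separating, the surjection
$H_\lambda\otimes k\to H^2(Y,\OO)_\lambda$ is between spaces of the same
dimension, so it is injective. It kills the subspace $M_\lambda\otimes k$,
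so we have $M_\lambda=0$. Thus no eigenvalue of $\gamma^*$ on $\Lambda$ is
an eigenvalue on $H^2(\cY_\C,\OO)$.

Now let $\Phi_d$ be a cyclotomic polynomial that divides the characteristic
polynomial of $\gamma^*$ on the $\Q$-vector space $\Lambda$. By what we
have just shown, none of its roots is an eigenvalue on $H^2(\cY_\C,\OO)$.
The kernel of $\Phi_d(\gamma^*)$ on $H^2(\cY_\C,\Q)$ therefore maps to zero
in $H^2(\cY_\C,\OO)$. By the Lefschetz theorem on $(1,1)$-classes, this
kernel is contained in $\NS(\cY_\C)_\Q$. Its dimension equals that of the
kernel on $H\otimes K$, which is at least that of the kernel on $\Lambda$.
As this holds for all such $d$, the theorem follows.
\end{proof}

Next we describe the surfaces $\cY$ to which we will apply the criterion.
Let $m$, $u$, and $v$ be as in Theorem \ref{main}, set $N=12m$, and let
$\zeta\in W$ be a primitive $N$-th root of unity. Let $\cY\to\PP^1_W$ be
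the Weierstrass fibration
\begin{equation}\label{model}
\eta^2=\xi^3+u\,s^{4m}\xi+v.
\end{equation}
Near $s=\infty$ it has coordinates $1/s$, $\xi/s^{2m}$, and $\eta/s^{3m}$.
Its discriminant is a unit times $4u^3s^N+27v^2$, which is separable of
degree $N$ modulo $p$. Hence $\cY$ is smooth over $W$. In both
characteristics the singular fibers are $N$ irreducible nodal curves, and
the fibers above $0$ and $\infty$ are smooth. The formula
\[
\gamma(s,\xi,\eta)=(\zeta s,\ \zeta^{8m}\xi,\ \eta)
\]
defines an automorphism of $\cY$ of order $N$.

\begin{lemma}\label{separating}
The automorphism $\gamma$ is separating, and the special fiber $Y$ of $\cY$
satisfies $H^1_\dR(Y)=0$.
\end{lemma}

\begin{proof}
The surface $\cY_\C$ has Euler characteristic $N$ and first Betti number
$0$, so $b_2=N-2$. The automorphism $\gamma$ acts on the elliptic curves
above $0$ and $\infty$ as multiplication by roots of unity $\alpha$ and
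$\beta$ of order $3$ and $4$ respectively. For $N\nmid j$, all fixed points
of $\gamma^j$ lie on these two curves. The Lefschetz formula, applied to
the surface and to the two curves, gives
\[
\operatorname{Tr}\bigl(\gamma^{j*}\mid H^2(\cY_\C,\C)\bigr)
 =2-\alpha^j-\alpha^{-j}-\beta^j-\beta^{-j}.
\]
For $N\mid j$ the trace is the right-hand side plus $N$. It follows that
the eigenvalue $1$ has multiplicity $3$, that roots of unity of order $3$
or $4$ do not occur, and that every other $N$-th root of unity occurs
exactly once.

The forms $s^{i-1}\,ds\wedge d\xi/\eta$ with $0<i<m$ are a basis of the
space of holomorphic $2$-forms, and their eigenvalues are $\zeta^{8m+i}$.
By Serre duality, the eigenvalues on $H^2(\cY_\C,\OO)$ are
\begin{equation}\label{eigen}
\zeta^a \qquad\text{with}\qquad N/4<a<N/3.
\end{equation}
None of these equals $1$, so each occurs once in $H^2(\cY_\C,\C)$. Thus
$\gamma$ is separating.

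Let $g\colon Y\to\PP^1_k$ be the fibration. From
$R^1g_*\OO_Y=\OO(-m)$ we get $H^1(Y,\OO)=0$. The sheaf $\Omega^1_{Y/\PP^1}$
is the subsheaf of $\omega_{Y/\PP^1}=g^*\OO(m)$ of sections that vanish at
the nodes of the fibers. These nodes lie in $N>m$ distinct fibers, so this
sheaf has no nonzero global sections. Neither does $g^*\Omega^1_{\PP^1}$,
so we have $H^0(Y,\Omega^1_Y)=0$. We conclude that $H^1_\dR(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be the curve $y^2=x^3+A(t)x+B(t)$. Choose $\varpi\in\oK$ with
$\varpi^N=p$ and set $R=W[\varpi]$. The substitution
\[
t=\varpi^{-4}s^4,\qquad x=\varpi^{4m}\xi,\qquad y=\varpi^{6m}\eta
\]
turns the equation of $E$ into $\eta^2=\xi^3+a(s)\xi+b(s)$, with
\[
a(s)=\varpi^{-8m}A(\varpi^{-4}s^4),\qquad
b(s)=p^{-1}B(\varpi^{-4}s^4).
\]
We have $\deg a\le 4m$ and $\deg b\le 6m$. By the congruences for $A$ and
$B$, every coefficient of $a-us^{4m}$ has valuation at least
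$2-\frac23-\frac13=1$, and every coefficient of $b-v$ has valuation at
least $2-1-\frac12=\frac12$. The new equation therefore defines a
Weierstrass fibration $\cX\to\PP^1_R$ that agrees with $\cY$ modulo
$I=(\varpi^{6m})$. This ideal is admissible, because $p\ge5$. As $\cX$ is
flat and projective with special fiber $Y$, it is smooth over $R$. Its
discriminant is separable of degree $N$, so all fibers of
$\cX_{\oK}\to\PP^1$ are irreducible.

We will now show that the image $\Lambda$ of $\NS(\cX_{\oK})_\Q$ in
$\NS(Y)_\Q$ is stable under $\gamma^*$. Choose a finite extension $R'$ of
$R$, with field of fractions Galois over $K$, such that $\Lambda$ is
spanned by restrictions of line bundles on $\cX_{R'}$. Let $\sigma$ be an
automorphism of $R'$ over $W$ with $\sigma(\varpi)=\zeta\varpi$. Extend it
by
\[
s\mapsto\zeta s,\qquad \xi\mapsto\zeta^{8m}\xi,\qquad \eta\mapsto\eta .
\]
This fixes $\varpi^{-1}s$ and the coefficients of $A$ and $B$. It thus
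multiplies $a(s)$ by $\zeta^{-8m}$ and fixes $b(s)$, so it preserves the
equation of $\cX$. We obtain an automorphism $\tau$ of the scheme
$\cX_{R'}$ that lies over $\sigma$. Since $\sigma$ acts trivially on $k$,
the restriction of $\tau$ to $Y$ is $\gamma$. For every line bundle $L$ on
$\cX_{R'}$ we find $\gamma^*(L|_Y)=(\tau^*L)|_Y$, so $\Lambda$ is indeed
stable.

By Lemma \ref{separating} and Theorem \ref{criterion}, the
$\Q[\gamma]$-module $\Lambda$ embeds in $\NS(\cY_\C)_\Q$. Set
$\delta=\gamma^{3m}$. This automorphism fixes $\xi$ and $\eta$ and
multiplies $s$ by a primitive fourth root of unity. Since $a$ and $b$ are
polynomials in $s^4$, the same formula defines an automorphism of $\cX$,
and the injection of Proposition \ref{spec} commutes with it. Taking
invariants, we get
\[
\dim \NS(\cX_{\oK})_\Q^{\delta}\ \le\ \dim\NS(\cY_\C)_\Q^{\delta}.
\]
The classes of the zero section and of a fiber are fixed by $\delta$, and
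the fixed field of $\delta$ in $\oK(s)$ is $\oK(t)$. By the Shioda--Tate
formula, the left-hand side is $2$ plus the rank of $E(\oK(t))$, which is
the geometric rank of $E$. Likewise, the right-hand side is $2$ plus the
geometric rank of $y^2=x^3+ut^mx+v$. Rescaling $t$, $x$, and $y$ shows that
this last rank is $r(m)$. The bound $56$ follows from Theorem \ref{shioda}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{few}]
As $P$ is squarefree and does not divide $m$, it has a prime factor $p$
that does not divide $m$. Apply Theorem \ref{main} with this prime and
$u=v=P/p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tower}]
Over $\oQ(t_n)$ the curve is given by $y^2=x^3+pf^n(t_n)x+p$, where $f^n$
is the $n$-th iterate of $f$. This iterate has degree $d^n$ and is
congruent to $t^{d^n}$ modulo $p$. By Theorem \ref{main}, the rank over
$\oQ(t_n)$ is at most $56$ for every $n$.
\end{proof}

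\begin{remark}
The eigenvalues (\ref{eigen}) recover Shioda's formula for $r(m)$. It is
the sum of $\varphi(d)$ over all divisors $d\ne3,4$ of $3m$ for which no
integer prime to $d$ lies strictly between $d/4$ and $d/3$. The integers
\[
1,\ 2,\ 5,\ 6,\ 8,\ 9,\ 12,\ 14,\ 20,\ 21,\ 30
\]
have this property and together contribute $56$, so by Theorem
\ref{shioda} there are no others. For instance, the bound of Theorem
\ref{main} is $1$ when $m$ is prime to $210$. For $p=5$ and $f=t^2+5$, the
rank in Corollary \ref{tower} is at most $12$.
\end{remark}

\begin{remark}
Proposition \ref{spec} alone does not give Theorem \ref{main}. The surface
$Y$ is dominated by the Fermat surface of degree $N$. If some power of $p$
is congruent to $-1$ modulo $N$, then that Fermat surface is supersingular,
see \cite{SK79}. In that case $Y$ has Picard number $b_2=N-2$, and hence
Mordell--Weil rank $12m-4$.
\end{remark}

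\begin{remark}
We used the hypothesis $A,B\in\Z[t]$ only to know that the coefficients lie
in $W$. Theorem \ref{main} therefore holds over any number field, with the
congruences imposed at one unramified prime above $p$.
\end{remark}

\section{Open problems}

Our proof needs coefficients that are $p$-adically close to a twist of
Shioda's curve, and it needs that twist to be tamely ramified. We do not
know how to remove either hypothesis.

\begin{question}
Is the geometric rank in Theorem \ref{main} bounded if $p$ is allowed to
divide $m$?
\end{question}

\begin{question}
Fix arbitrary algebraic coefficients in the equation of Corollary
\ref{few}. Is the rank bounded as the exponents range over all values for
which the equation defines a nonconstant elliptic curve?
\end{question}

\begin{question}
Is the rank of a nonconstant elliptic curve over $\oQ(t)$ bounded in terms
of the number of monomials in a Weierstrass equation?
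\end{question}

\begin{thebibliography}{MP12}

\bibitem[An96]{An96} Y. Andr\'e, \emph{Pour une th\'eorie inconditionnelle
des motifs}, Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[Be08]{Be08} L. Berger, \emph{Towers of surfaces dominated by
products of curves and elliptic curves of large rank over function fields},
J. Number Theory \textbf{128} (2008), 3013--3030.

\bibitem[BO78]{BO78} P. Berthelot and A. Ogus, \emph{Notes on crystalline
cohomology} (Princeton University Press, 1978).

\bibitem[BO83]{BO83} P. Berthelot and A. Ogus, \emph{$F$-isocrystals and
de Rham cohomology.~I}, Invent. Math. \textbf{72} (1983), 159--199.

\bibitem[CS21]{CS21} E. Costa and E. C. Sert\"oz, \emph{Effective
obstruction to lifting Tate classes from positive characteristic}, in
Arithmetic geometry, number theory, and computation (Springer, 2021).

\bibitem[DI87]{DI87} P. Deligne and L. Illusie, \emph{Rel\`evements modulo
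$p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89}
(1987), 247--270.

\bibitem[EJ11]{EJ11} A.-S. Elsenhans and J. Jahnel, \emph{The Picard group
of a K3 surface and its reduction modulo $p$}, Algebra Number Theory
\textbf{5} (2011), 1027--1040.

\bibitem[Fa97]{Fa97} L. Fastenberg, \emph{Mordell--Weil groups in procyclic
extensions of a function field}, Duke Math. J. \textbf{89} (1997), 217--224.

\bibitem[He12]{He12} B. Heijne, \emph{The maximal rank of elliptic Delsarte
surfaces}, Math. Comp. \textbf{81} (2012), 1111--1130.

\bibitem[MP12]{MP12} D. Maulik and B. Poonen, \emph{N\'eron--Severi groups
under specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem[ST68]{ST68} J.-P. Serre and J. Tate, \emph{Good reduction of
abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[Sh86]{Sh86} T. Shioda, \emph{An explicit algorithm for computing
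the Picard number of certain algebraic surfaces}, Amer. J. Math.
\textbf{108} (1986), 415--432.

\bibitem[Sh90]{Sh90} T. Shioda, \emph{On the Mordell--Weil lattices},
Comment. Math. Univ. St. Paul. \textbf{39} (1990), 211--240.

\bibitem[SK79]{SK79} T. Shioda and T. Katsura, \emph{On Fermat varieties},
T\^ohoku Math. J. \textbf{31} (1979), 97--115.

\bibitem[St87]{St87} P. Stiller, \emph{The Picard numbers of elliptic
surfaces with many symmetries}, Pacific J. Math. \textbf{128} (1987),
157--189.

\end{thebibliography}

\end{document}
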